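# Efficient Unweighting for High-Multiplicity LHC Processes: Recycling Rejected Trials along Symmetry Orbits and Markov Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** In flow-based event generators, the number of matrix-element evaluations per event is set by the far tail of the weight distribution. We present an unweighting rule that lowers this number without retraining the flow. A rejected trial follows up to $m$ target-preserving moves and can be accepted where the flow undersamples. The events remain independent and exactly unbiased. For every flow and overweight tolerance, the rule needs no more trials than partial unweighting, and on average it makes at most $2m$ moves per event, however low the efficiency. Permutations of identical partons provide moves that need no matrix element. For any finite symmetry group, the rule attains the smallest possible excess weight, with a number of density evaluations that is worst-case optimal within a factor of four. In a factorized model, the saving is exponential in the multiplicity. For moves with a spectral gap, the worst-case cost at tolerance $\varepsilon$ and fixed effective sample size falls from order $1/\varepsilon$ to order $\ln(1/\varepsilon)$. All results are analytic, and no new timings are reported.

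## I. Introduction

The high-luminosity LHC will require very large unweighted samples of many-jet events [1]. Their cost is the time per trial point multiplied by the number of trials per event, and both factors grow quickly with the multiplicity.

The first factor has been reduced by GPU generators such as Pepper [2], by faster color sums [3], and by screening trials with neural surrogates [4] or leading-color amplitudes [5]. The second has been reduced by normalizing flows [6]. Bothmann et al. [7] deployed flows across complete many-jet processes in Pepper and measured end-to-end speedups of up to two orders of magnitude. The production version of MadNIS has since reported generation speedups of up to 250 [8].

Both flow-based workflows end with partial unweighting. Each trial is compared with a threshold, chosen so that the weights above it carry at most a fraction $\varepsilon$ of the cross section. Small regions in which the flow undersamples therefore determine the cost of the whole sample.

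A flow usually breaks the symmetries of its target, so an undersampled point may have well-sampled symmetry images. Averaging the flow density over the group exploits this [9], but multiplies the number of density evaluations for every trial. Boyda et al. [9] found such averaging counterproductive in their lattice application and noted that it is intractable for continuous groups.

We replace partial unweighting by a rule with the following properties:

- It contains the prescription of Ref. [7] as the case $m=0$. It is exactly unbiased, produces no duplicates, and never needs a larger threshold to meet the same tolerance.
- Its overhead is bounded per accepted event, independently of the number of trials.
- For a finite symmetry group, it achieves at least the benefit of full averaging and matches two lower bounds. It also applies to continuous groups.
- With a mixing Markov kernel, its cost is controlled by the effective sample size and depends only logarithmically on the tolerance.

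We have not implemented the rule. The gain for a particular trained flow depends on how its errors vary along the moves, and we do not claim a measured speedup over Refs. [7, 8].

Section II reviews partial unweighting, and Sec. III constructs the new rule. Sections IV and V treat symmetry moves and Markov moves. Section VI relates the results to the published benchmarks and to earlier methods, and Sec. VII concludes. Two derivations are given in the appendices.

## II. Flow-Based Event Generation with Partial Unweighting

We consider one subprocess at a time. A point $x$ consists of the momenta and the helicity configuration, and $\int dx$ includes the helicity sum. Let $\rho(x)\ge0$ be the magnitude of the differential cross section, including cuts, and let $q(x)$ be the proposal density. We write

$$
\sigma=\int dx\,\rho,\qquad p=\frac{\rho}{\sigma},\qquad w=\frac{\rho}{q},
$$

and use $p(A)$ for the target probability of a set $A$. We assume that $q>0$ wherever $\rho>0$, as holds for the flows of Ref. [7]. The sign of a raw weight can be absorbed into the observable $f$.

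For a threshold $W$, we define the *supply*

$$
s(x)=\frac{W}{w(x)} .
$$

Partial unweighting, known in statistics as rejection control [10], accepts a trial with probability $\min(1,1/s)$. It assigns the weight $\Omega=\max(1,1/s)$ in units of $W$. Setting $\Omega=0$ for rejected trials, the output point $X$ satisfies

$$
\mathbb E[\Omega f(X)]=\frac1W\int dx\,\rho f . \tag{1}
$$

We call any scheme obeying Eq. (1) unbiased. Its *overweight fraction* is $\mathbb E[\Omega\,\mathbf 1_{\Omega>1}]/\mathbb E[\Omega]$. For partial unweighting this is

$$
\varepsilon_0(W)=p(w>W).
$$

Reference [7] uses a pilot estimate of the smallest threshold $W_0(\varepsilon)$ with $\varepsilon_0\le\varepsilon$.

We quote expected costs per unit of event weight and call them costs per event. For the rules used here, this differs from the cost per stored event by at most a factor $1/(1-\varepsilon)$. By Eq. (1), the number of trials per event is $W/\sigma$. The task is therefore to meet the same tolerance with a smaller $W$.

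## III. Unweighting with Recycled Trials

### A. Target-Preserving Moves

A *move* is one step of a Markov kernel $K$ that leaves $p$ invariant. We assume that its time reversal $K^*$ can also be sampled. For Metropolis moves and uniformly drawn symmetry transformations, $K^*=K$. No ergodicity is required.

Let $(Y_j)_{j\in\mathbb Z}$ be the stationary chain with $Y_0\sim p$. We denote its probabilities by $P$ and its expectations by $\langle\cdot\rangle$. This chain is needed only for the analysis.

### B. Acceptance Rule and Event Weight

We fix a threshold $W$ and an integer horizon $m\ge0$, and abbreviate $s_j=s(X_j)$. Each trial proceeds as follows.

1. Draw $X_0\sim q$ and reject it if $\rho(X_0)=0$. Otherwise draw $U$ uniformly from $(0,1]$ and set $H_0=Us_0-1$.
2. For $j=0,1,\dots$, accept $X_j$ if $H_j\le0$, and reject the trial if $H_j>m-j$. If neither holds, draw $X_{j+1}\sim K(X_j,\cdot)$ and set $H_{j+1}=H_j+s_{j+1}-1$.
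3. If $X_j$ is accepted, assign it the weight $\Omega=1/a$, where

$$
a=\min\Big\{1,\ \max_{0\le k\le m}\Big(\sum_{i=0}^{k}s_{j-i}-k\Big)\Big\}. \tag{2}
$$

The loop ends at $j=m$ at the latest. If $s_j\ge1$, then $a=1$ without further work. Otherwise the missing points $X_{-1},X_{-2},\dots$ are generated from $X_0$ with $K^*$. For $m=0$ the rule is partial unweighting. It never uses the value of $\sigma$.

Informally, each point requires one unit of supply. Partial unweighting discards the surplus $s-1$ of a well-sampled point. The new rule carries it forward to points with $s<1$, and $a$ records how much of their requirement has been met.

### C. Exactness, Overweights, and Cost

**Result 1.** *For every $q$, $K$, $W$, and $m$, the following statements hold.*

*(a) The events are independent, and the rule is unbiased.*

*(b) The overweight fraction is*

$$
\varepsilon_m(W)=P\big(w^{(m)}>W\big),\qquad
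w^{(m)}=\min_{0\le k\le m}\frac{k+1}{\sum_{i=0}^k 1/w(Y_{-i})}\ \le\ w(Y_0). \tag{3}
$$

*Hence the smallest threshold with $\varepsilon_m\le\varepsilon$ satisfies $W_m(\varepsilon)\le W_0(\varepsilon)$.*

*(c) The expected number of moves per event is at most $m[1+\varepsilon_0(W)]$.*

*(d) Every trial accepted by partial unweighting at a threshold $W'\ge W$ is also accepted. At equal thresholds, the variance of $\Omega f(X)$ is no larger, for any $f$.*

**Counting on a fixed path.** A move lowers $H$ by less than one. A trial with $H_j>m-j$ therefore cannot reach $H\le0$ within the horizon, so early rejection does not change which trials are accepted.

Fix a sequence of positive supplies $(s_j)$ and define

$$
T_k=\sum_{i=1}^k(s_{-i}-1),\qquad M_k=\max_{0\le l\le k}T_l,\qquad T_0=0 .
$$

Consider a trial that starts at site $-k$, with $1\le k\le m$ and $u=Us_{-k}\in(0,s_{-k}]$. Set $d=u-1+T_{k-1}$. At site $-l$, for $1\le l\le k$, the trial has $H=d-T_{l-1}$. It avoids acceptance before site $0$ precisely when $d>M_{k-1}$, which also implies $u>0$. The restriction $u\le s_{-k}$ reads $d\le T_k$. Together these conditions give

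$$
d\in(M_{k-1},M_k]. \tag{4}
$$

The intervals for $k=1,\dots,m$ are disjoint and cover $(0,M_m]$.

Such a trial is accepted at site $0$ if $d\le1-s_0$. A trial starting at site $0$ is accepted there if $u\le1$. With $z_+=\max(z,0)$, the total length of the $u$ intervals accepted at site $0$ is therefore

$$
\min(1,s_0)+\min\{M_m,(1-s_0)_+\}=\min(1,s_0+M_m)=a, \tag{5}
$$

where $a$ is Eq. (2) at $j=0$.

**Averaging over paths.** Given $X_0$, the past and future of the path are independent. We may thus regard the whole path as drawn in advance. With $u=Us_0$, the trial measure on $\rho>0$ is

$$
q(x)\,dx\,dU=\frac{\sigma}{W}\,p(x)\,dx\,du,\qquad 0<u\le s(x).
$$

Let $F$ be a non-negative function of the path, indexed so that the accepted point is at site $0$. We sum over the acceptance step $k$ and shift the $k$th term by $k$ sites, which stationarity permits. Equation (5) gives

$$
\mathbb E[F\,\mathbf 1_{\rm accepted}]=\frac{\sigma}{W}\,\langle aF\rangle . \tag{6}
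$$

Choosing $F=f(Y_0)/a$ yields Eq. (1), for signed $f$ by linearity. Trials are independent and each produces at most one event, which proves (a).

Choosing $F=\mathbf 1_{a<1}/a$ shows that the overweight fraction is $P(a<1)$. By Eq. (2), $a<1$ holds precisely when $\sum_{i=0}^k s_{-i}<k+1$ for every $k\le m$. This proves (b).

A trial makes the move into site $0$ only if Eq. (4) holds and $d\le m$. Since the intervals are disjoint, the corresponding $u$ intervals have total length at most $m$. The same shift argument bounds the expected number of forward moves per trial by $m\sigma/W$. At most $m$ backward moves are needed, and only when the accepted point has $s<1$. By Eq. (6), this has probability at most $\varepsilon_0(W)\sigma/W$. Multiplying by $W/\sigma$ proves (c).

Finally, $UW'/w\le1$ implies $H_0\le0$. The second moment is $\mathbb E[\Omega^2f^2]=(\sigma/W)\langle f^2/a\rangle$, and $a\ge\min(1,s_0)$. This proves (d). ∎

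An event is thus overweight only if the harmonic mean of the weights exceeds $W$ in *every* window in Eq. (3). One sufficiently well-sampled point in a window removes the overweight.

### D. Practical Threshold Determination

The maximum-finding pass of Ref. [7] needs one change. For each pilot point, we draw a backward path and compute $w^{(m)}$. We then choose the smallest $W$ with

$$
\sum_{i:\,w_i^{(m)}>W}w_i\le\varepsilon\sum_i w_i .
$$

On the same pilot sample, this never exceeds the original threshold. Production is unbiased for any threshold fixed beforehand.

If a trial takes time $t_{\rm trial}$ and a move takes time $t_{\rm move}$, the time per event is at most

$$
\frac{W}{\sigma}\,t_{\rm trial}+m[1+\varepsilon_0(W)]\,t_{\rm move}. \tag{7}
$$

The horizon can be chosen to minimize this expression, with $m=0$ recovering the existing workflow.

## IV. Recycling along Symmetry Orbits

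Let a group $G$ preserve $\rho$ and the phase-space measure. The main example is the permutation of identical final-state partons together with their helicities. For $g\in G$,

$$
s(gx)=s(x)\,\frac{q(gx)}{q(x)} .
$$

A move then requires one inverse phase-space mapping and one flow-density evaluation, but no matrix element. Let $\bar s(x)$ be the average of $s(gx)$ over $G$, and let $\bar w=W/\bar s$ be the weight of the fully symmetrized proposal.

### A. Finite Groups

Write $G=\{g_0,\dots,g_{n-1}\}$ and attach to each trial a uniform index $J$ modulo $n$. We use the move

$$
(x,J)\mapsto(g_{J+1}g_J^{-1}x,\ J+1).
$$

It preserves the target, its reversal is the inverse map, and any $n$ consecutive points run through all group images.

To state optimality, we define the *excess* of a scheme as $\mathbb E[(\Omega-1)_+]/\mathbb E[\Omega]$. This is the fraction of the cross section that would be lost by truncating all weights at one.

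**Result 2.** *With this move and $m=n-1$, the following statements hold.*

*(a) The overweight fraction is at most $p(w>W\text{ and }\bar w>W)$. At most $2(n-1)$ additional density evaluations are needed per event.*

*(b) The excess equals $\int dx\,p\,(1-\bar s)_+$. No unbiased scheme that turns each trial into at most one event on its orbit has a smaller excess, even if it processes all trials jointly.*

*(c) Consider any scheme that processes trials separately, uses non-negative weights, and learns about $q$ only by evaluating it on the orbit. If it is unbiased and attains the excess in (b) for every $q$, its worst-case cost is at least $(n-1)/2$ additional density evaluations per event.*

**Derivation.** The windows $k=0$ and $k=n-1$ in Eq. (3) give $w^{(m)}\le\min(w,\bar w)$. Together with Result 1(c), this proves (a).

For (b), let $O=\{\bar s<1\}$, which is a union of orbits. Outside $O$ we have $a=1$. Inside $O$ every trial is accepted, because $H_{n-1}\le n\bar s-n<0$. Equation (6) then gives

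$$
\langle a\,\mathbf 1_O\rangle=\frac W\sigma\,q(O)=\int_O dx\,p\,\bar s .
$$

The excess is $\langle1-a\rangle$, again by Eq. (6), and so has the stated value.

Now apply any unbiased scheme to $N$ trials. Its expected total weight is $N\sigma/W$, of which $N\sigma p(O)/W$ lies in $O$. The expected number of events in $O$ is at most $Nq(O)$. Hence

$$
\mathbb E\sum_{\rm events}(\Omega-1)_+\ \ge\ \frac{N\sigma}{W}p(O)-Nq(O)=\frac{N\sigma}{W}\int dx\,p\,(1-\bar s)_+ .
$$

This proves (b). Part (c) is derived in Appendix A. ∎

Direct averaging [9] has overweight fraction $p(\bar w>W)$ and uses $(n-1)W/\sigma$ additional density evaluations per event. Recycling has no more overweights and reduces this overhead by a factor of at least $W/(2\sigma)$. At an efficiency of 1%, that factor is 50.

### B. Large and Continuous Groups

For a compact group, each move can apply an independent element drawn from the normalized Haar measure. For $R>0$, define

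$$
\mu_R(x)=\int_G dg\,\min\{s(gx),R\}.
$$

**Result 3.** *For every $R,\delta>0$,*

$$
\varepsilon_m(W)\le p(\mu_R<1+\delta)+\exp\Big[-\frac{(m+1)\delta^2}{2R(1+\delta)}\Big]. \tag{8}
$$

**Derivation.** The stationary path has the same law as $(g_jY)_j$, with $Y\sim p$ and independent Haar elements $g_j$. Given $Y$, the truncated supplies are independent, lie in $[0,R]$, and have mean $\mu=\mu_R(Y)$. An overweight requires $m+1$ of them to sum to less than $m+1$. For $\mu>1$, the multiplicative Chernoff inequality [11] bounds this probability by $\exp[-(m+1)(\mu-1)^2/(2R\mu)]$. This bound decreases with $\mu$, which gives Eq. (8). ∎

The size of the group does not enter. Taking $m\to\infty$, then $R\to\infty$ and $\delta\to0$, shows that the limiting overweight fraction is at most $p(\bar w\ge W)$. No group integral has to be evaluated.

### C. Scaling with the Multiplicity

An exactly symmetric flow gains nothing from orbit moves. To see how large the gain can be otherwise, we consider a model with $k$ identical particles and label-dependent proposal errors,

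$$
p(x)=\prod_{i=1}^k p_1(x_i),\qquad q(x)=\prod_{i=1}^k\phi_i(x_i)\,p_1(x_i).
$$

Each factor is normalized, and $0<\phi_-\le\phi_i\le\phi_+$ with $L=\phi_+-\phi_->0$. We assume that the errors average out over the labels, so that $k^{-1}\sum_i\phi_i(y)=1$ for all $y$. Define

$$
D=-\frac1k\sum_i\int p_1\ln\phi_i\ \ge 0,\qquad
c=\exp\Big[\frac{L^2}{\phi_-}\Big(\frac12+\ln\frac3\varepsilon\Big)\Big].
$$

**Result 4.** *Let $\varepsilon<1/2$, and let $k$ be large enough that $k\,e^{-2k\phi_-^2/L^2}\le\varepsilon/3$. Then*

$$
\frac{W_0(\varepsilon)}\sigma\ge\exp\Big[kD-\frac{\sqrt k}{2}\ln\frac{\phi_+}{\phi_-}\Big],
\qquad\text{whereas}\qquad
\frac{W_m(\varepsilon)}\sigma\le2c
$$

*for random permutations with $m+1=\lceil8c\,\phi_+^k\ln(3/\varepsilon)\rceil$.*

The derivation is given in Appendix B. For fixed $\phi_\pm$ and $\varepsilon$, and $D$ bounded away from zero, the number of matrix-element evaluations per event drops from exponential in $k$ to a constant. The number of density evaluations remains exponential. If a matrix element costs at least $k!$ operations, as an explicit sum over color orderings does, and a move has polynomial cost, Eq. (7) gives an overall saving of $e^{kD-O(\sqrt k)}$.

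## V. Recycling along Markov Paths

Errors that respect the symmetries require moves between orbits, for example Metropolis steps that each cost one matrix element. Suppose that $K$ has an absolute spectral gap $\gamma>0$. This means that its operator norm on the mean-zero functions in $L^2(p)$ is $1-\gamma$.

**Result 5.** *Suppose the effective sample size ratio satisfies $\sigma^2/\int dx\,q\,w^2\ge r$. Choose $W=8\sigma/r$ and $m+1=\lceil16\gamma^{-1}\ln(1/\varepsilon)\rceil$. Then the overweight fraction is at most $\varepsilon$, and the expected number of trials and moves per event is at most*

$$
\frac8r+\frac{18}{\gamma}\ln\frac1\varepsilon . \tag{9}
$$

*Under the same assumption on $r$, partial unweighting can require $(1-r)/(2r\varepsilon)$ trials per event for small $\varepsilon$.*

**Derivation.** We use Theorem 2.1 of Ref. [12]. For a stationary chain with absolute gap $\gamma$ and a function $h$ with values in $[0,1]$, it states that the sum $S$ of $\ell$ consecutive values of $h-\langle h\rangle$ obeys

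$$
\langle e^{tS}\rangle\le\exp\Big[\frac{2-\gamma}{\gamma}\,\frac{\ell t^2}{8}\Big]\qquad\text{for all real }t .
$$

Markov's inequality, optimized over $t$, gives $P(S\le-\ell/4)\le e^{-\gamma\ell/16}$.

The assumption on $r$ reads $\int p\,w\le\sigma/r$. Hence $A=\{w\le2\sigma/r\}$ has $p(A)\ge1/2$, and $\varepsilon_0(W)\le1/8$. On $A$ the supply is at least four. An overweight therefore requires fewer than $(m+1)/4$ of the $m+1$ points to lie in $A$. Taking $h=\mathbf 1_A$ bounds this probability by $e^{-\gamma(m+1)/16}\le\varepsilon$. Result 1(c) bounds the number of moves by $9m/8$, which gives Eq. (9).

For the last statement, let $\varepsilon<1/2$ be small enough that $b=(1-r)/(2r\varepsilon)\ge1$. Choose $q$ so that $w=b\sigma$ on a set of target probability $2\varepsilon$ and $w$ is constant elsewhere. Normalization makes that constant at most $\sigma$. Thus $\int p\,w\le(2\varepsilon b+1)\sigma=\sigma/r$, while $W_0(\varepsilon)=b\sigma$. ∎

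The flow enters Eq. (9) only through $r$, which is the quantity optimized by the variance loss of Ref. [7]. Unlike a finite burn-in, the rule remains exactly unbiased if $\gamma$ is overestimated. Slow mixing then appears as overweight events. We do not establish a value of $\gamma$ for any LHC process.

## VI. Consequences for the Many-Jet Benchmarks

### A. A Testable Runtime Criterion

Table I lists the end-to-end runtimes of Ref. [7]. Take the checkpoint and thresholds of a run at $\varepsilon=10^{-2}$, and enable the permutation moves of Sec. IV A. By Result 1(d), no more trials are needed to produce the same number of events.

Let $\kappa$ be the share of the originally overweight cross section that lies on orbits with $\bar w>W$. By Result 2(a), the overweight fraction of the complete sample becomes at most $10^{-2}\kappa$. If $\kappa\le0.1$, the complete sample meets the tolerance $10^{-3}$ at the cost of the $10^{-2}$ run plus the moves.

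**Table I.** Grouped-flow runtimes measured in Ref. [7] for $10^9$ events on four H100 GPUs, including training. The last column gives the largest permutation group among the subprocesses.

| Process | $\varepsilon=10^{-3}$ | $\varepsilon=10^{-2}$ | Ratio | Largest $n$ |
|---|---|---|---|---|
| $e^+e^-+4j$ | 13.7 h | 8.8 h | 1.6 | 24 |
| $e^+e^-+5j$ | 134.3 h | 67.8 h | 2.0 | 120 |
| $t\bar t+4j$ | 70.3 h | 32.1 h | 2.2 | 24 |
| $4j$ | 4.8 h | 3.2 h | 1.5 | 24 |
| $5j$ | 28.7 h | 14.8 h | 1.9 | 120 |

The cost of the moves can be estimated for $e^+e^-+4j$. A subprocess-specific training round in Ref. [7] takes 3.91 s and includes $5\times134\times32768$ density evaluations, along with gradients and matrix elements. Even at that rate, the bound of about $23\times10^9$ moves corresponds to 1.2 h. This estimate omits the inverse mappings and the regrouping of active trials into batches.

We have not measured $\kappa$, so these runtime gains are conditional. It can be determined from the overweight events of an existing sample without evaluating any matrix element.

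### B. Relation to Previous Studies

Result 1 applies to any partial-unweighting stage with an evaluable proposal density. In multi-channel generators such as MadNIS [8], the state includes a channel $i$, with target $\alpha_i(x)\rho(x)$ and $\sum_i\alpha_i=1$. Redrawing $i$ with probability $\alpha_i(x)$ is a valid move that needs no new matrix element. If channel $i$ has density $q_i$ and is selected with probability $\beta_i$, the mean supply under this move is $W\sum_i\beta_iq_i/\rho$, for positive $\alpha_i$. This is the supply of the full multi-channel density [13]. The rule can likewise be used in the leading-color stage of Ref. [5], or together with faster color sums [3].

Several ingredients are known. Symmetrized flow proposals appear in Ref. [9]. Importance weights combined along deterministic trajectories are used in Ref. [14]. The first-passage matching behind Eq. (4) comes from the queueing construction of Lindley and Loynes [15], and is closely related to the filling scheme [16] and to extra-head schemes [17]. Markov chains have also been used to generate events and to convert weights into repetitions [18], in both cases with correlated output. The closeness of permutation mixtures to product measures is studied in Ref. [19].

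To our knowledge, the new elements are the finite-horizon sampler with the compensating weight of Eq. (2), its cost bound per event, and the resulting guarantees for unweighting.

## VII. Conclusion

We have extended partial unweighting by allowing rejected trials to supply the regions that a flow undersamples. The extension preserves exactness and independence, never requires more trials at a given tolerance, and has an overhead that does not grow as the efficiency falls. For finite symmetry groups, it minimizes the excess weight at a nearly optimal number of density evaluations. For mixing kernels, it replaces a worst-case cost of order $1/\varepsilon$ by one of order $\ln(1/\varepsilon)$.

The wall-time gain on LHC processes remains to be measured. The first step is to evaluate Eq. (3) on existing checkpoints, which for permutation moves requires only stored pilot points and flow-density evaluations.

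## Appendix A: Lower Bound on the Number of Density Evaluations

Let the target consist of one orbit of $n$ points with $\rho=1$, and take $W=3n$. Any proposal probability not assigned to the orbit lies outside the cuts. Fix $0<\delta<1/2$. Proposal $Q_i$ has supply $n$ at point $i$ and $\delta$ elsewhere. Proposal $Q_{ij}$ has supply $n$ at both $i$ and $j$, and $\delta$ elsewhere.

If $\nu_l$ is the mean output weight of a trial at point $l$, unbiasedness requires $\sum_l s_l\nu_l=n$. Under $Q_i$ the optimal excess is zero, so all weights are at most one. It follows that $\nu_i\ge1-\delta$. Under $Q_{ij}$, the corresponding means obey $\nu_i'+\nu_j'\le1$.

Let $P_{ij}$ be the probability that a trial at $i$ evaluates the density at $j$ under $Q_i$. The runs under $Q_i$ and $Q_{ij}$ coincide unless this happens, so $\nu_i'\ge1-\delta-P_{ij}$. Exchanging $i$ and $j$ and adding gives

$$
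P_{ij}+P_{ji}\ge1-2\delta .
$$

Summing over pairs, some $i$ has $\sum_{j\ne i}P_{ij}\ge(n-1)(1/2-\delta)$. Under $Q_i$ there is on average one trial at $i$ per event. Letting $\delta\to0$ proves Result 2(c). ∎

## Appendix B: Thresholds in the Factorized Model

**Partial unweighting.** Under $p$, the variable $\ln(w/\sigma)=-\sum_i\ln\phi_i(x_i)$ has mean $kD$ and standard deviation at most $v=\tfrac12\sqrt k\ln(\phi_+/\phi_-)$. By Cantelli's inequality, it exceeds $kD-v$ with probability at least $1/2$. This proves the bound on $W_0$.

**The symmetrized weight.** Set $A_{ij}=\phi_i(x_j)$, so that $\sigma/\bar w=\operatorname{per}A/k!$. Define

$$
\delta_i=\frac1k\sum_jA_{ij}-1,\qquad B_{ij}=\frac{A_{ij}-\delta_i}{k}.
$$

Every column of $A$ sums to $k$, so $\sum_i\delta_i=0$, and all rows and columns of $B$ sum to one. Suppose that $\max_i\delta_i\le\phi_-$, so that $B$ is non-negative.

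We bound the permanent by matrix scaling, following Ref. [20]. Sinkhorn's theorem writes any positive matrix as $A_{ij}=u_iS_{ij}v_j$, with positive $u_i,v_j$ and $S$ doubly stochastic. The Egorychev–Falikman theorem states that $\operatorname{per}S\ge k!/k^k$ for such matrices [21]. Since $\sum_{ij}B_{ij}\ln(B_{ij}/S_{ij})\ge0$, we obtain

$$
\ln\frac{\bar w}{\sigma}\le k\ln k-\sum_i\ln u_i-\sum_j\ln v_j\le\sum_{ij}B_{ij}\ln\frac{kB_{ij}}{A_{ij}} .
$$

Using $\ln z\le z-1$ and $\sum_{ij}(kB_{ij}-A_{ij})=0$ gives

$$
\ln\frac{\bar w}{\sigma}\le\sum_{ij}\frac{(kB_{ij}-A_{ij})^2}{kA_{ij}}\le\frac{\|\boldsymbol\delta\|^2}{\phi_-},
$$

where $\boldsymbol\delta=(\delta_1,\dots,\delta_k)$.

**Concentration.** By Hoeffding's inequality [11], the condition $\max_i\delta_i\le\phi_-$ fails with probability at most $k\,e^{-2k\phi_-^2/L^2}\le\varepsilon/3$. The mean of $\|\boldsymbol\delta\|^2$ is at most $L^2/4$, and changing one $x_j$ changes $\|\boldsymbol\delta\|$ by at most $L/\sqrt k$. The bounded-differences inequality [11] then gives

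$$
p\big(\|\boldsymbol\delta\|>L/2+t\big)\le e^{-2t^2/L^2}.
$$

Choosing $t^2=\tfrac12L^2\ln(3/\varepsilon)$ and using $(L/2+t)^2\le L^2/2+2t^2$, we find $p(\bar w>c\sigma)\le2\varepsilon/3$.

For $W=2c\sigma$, every supply is at most $R=2c\,\phi_+^k$, so $\mu_R=\bar s$. Equation (8) with $\delta=1$ bounds the overweight fraction by $2\varepsilon/3+e^{-(m+1)/(4R)}\le\varepsilon$. This proves Result 4. ∎
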